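\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\HH}{\widetilde H}
\newcommand{\CC}{\widetilde C}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\sc A Short Proof of Nonintegrability in a Carnot Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc abstract}

\smallskip
Montgomery, Shapiro and Stolin showed that the reduced subRiemannian
geodesic flow on the group of unipotent triangular $4\times4$ matrices is
not algebraically completely integrable. Their proof rests on Ziglin's
work on the Yang--Mills Hamiltonian. We give a self-contained proof which
uses only polynomial algebra and one-variable calculus. It shows that on
every coadjoint orbit of maximal dimension, each rational first integral
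is a rational function of the energy. We also recover their description of
the centralizer of the quantum Hamiltonian.

\section{Introduction}

The geodesics of the Heisenberg group can be written down by hand, and one
might hope for the same in every Carnot group. Montgomery, Shapiro and
Stolin \cite{MSS} found a six-dimensional counterexample. The example takes
a few lines to describe, but its nonintegrability was deduced from a deep
theory. {\bf Our aim is to prove their theorem from scratch in about a
page. The obstruction we use is that a solution of $\xi''+t^2\xi=0$ crosses
zero faster each time.}

The proof in \cite{MSS} brings the flow to Yang--Mills form and quotes
Ziglin \cite{Z}, whose method studies the monodromy of variational
equations along complex trajectories. A later route is to pass to the
quartic part of the potential and apply the obstruction at an ``improper
Darboux point'' (see Przybylska \cite[Theorem 2.2]{P}, and also
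\cite{MP2}). That route leads to the same linear equation as ours. It then
needs the Morales--Ramis theorem \cite{MR}, together with the fact that the
differential Galois group of the equation is $SL(2,\mathbb C)$.

We need neither monodromy nor Galois groups. A single choice of weights
takes the leading term of a polynomial integral straight to the linear
equation, and evaluating that term at the real zeros of a solution
determines it. These two observations are what we contribute.

The other ingredients are borrowed, and we reprove them where they are
used. The passage from rational to polynomial integrals by time reversal is
due to Maciejewski and Przybylska \cite{MP1}; see also \cite{LSV}. Taking
leading terms, and separating even from odd integrals, are standard in the
direct search for integrals; see \cite{NY}. The facts about zeros are
instances of the classical arguments of Sturm and of Sonin; see
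\cite[\S\S1.82, 7.31]{Sz}.

\subsection{The geodesic flow}

Let $G$ be a Carnot group with Lie algebra $\g$, and let $X_1,\dots,X_r$ be
an orthonormal basis of the first layer of $\g$. Elements of $\g$ are
linear functions on $\g^*$, and their Lie bracket extends to a Poisson
bracket on $\g^*$. The normal geodesic flow on $T^*G$ descends to the flow
\[
\dot f=\{f,H\},\qquad H=\tfrac12(X_1^2+\dots+X_r^2)
\]
on $\g^*$, which preserves the coadjoint orbits. (The opposite sign
convention only reverses time.) A function $f$ with $\{f,H\}=0$ is a
{\sc first integral}.

Let $2k$ be the maximal dimension of an orbit. Following \cite{MSS}, the
flow is {\sc algebraically completely integrable} if a typical orbit of
this dimension carries $k$ functionally independent, Poisson-commuting
rational functions of which $H$ is a rational function. Each of these $k$
functions is then a first integral, and this is the only consequence of the
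definition that we use. Like Theorem 1 of \cite{MSS}, our theorem concerns
the flow on $\g^*$.

We work with real coefficients. Complex rational integrals are covered by
taking real and imaginary parts.

\section{The example}

Let $\n$ be the Lie algebra of strictly lower triangular $4\times4$
matrices. Write $x,y,z,u,v,w$ for the matrix units
$E_{21},E_{32},E_{43},E_{31},E_{42},E_{41}$, regarded as coordinates on
$\n^*$. Up to antisymmetry, their nonzero brackets are
\[
\{y,x\}=u,\qquad \{z,y\}=v,\qquad \{z,u\}=\{v,x\}=w,
\]
and the Hamiltonian is
\[
H=\tfrac12(x^2+y^2+z^2).
\]
The functions $w$ and $C=uv-yw$ commute with all six coordinates. For real
$a\ne0$ and $c$, the level set
\[
O_{a,c}=\{w=a,\ C=c\}
\]
is a copy of $\R^4$ with coordinates $x,z,u,v$. The bracket is
nondegenerate on it, so it is a coadjoint orbit. Where $w=0$ the bracket
has rank at most two. Thus the $O_{a,c}$ are exactly the orbits of maximal
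dimension, and $k=2$.

\begin{theorem}\label{main}
On every orbit $O_{a,c}$, each polynomial first integral is a polynomial in
$H$, and each rational first integral is a rational function of $H$. In
particular, the geodesic flow on $\n^*$ is not algebraically completely
integrable.
\end{theorem}

\noindent{\bf Proof.}
On $O_{a,c}$ we have $ay=uv-c$ and
\[
\dot u=-az,\qquad \dot v=ax,\qquad \dot z=vy,\qquad \dot x=-uy .
\]
In the coordinates $u$, $v$, $p=-az$, $q=ax$, the vector field is therefore
\[
D=p\,\partial_u+q\,\partial_v-(uv-c)(v\,\partial_p+u\,\partial_q),
\]
and it conserves
\[
E=2a^2H=p^2+q^2+(uv-c)^2 .
\]
Time reversal, $\overline F(u,v,p,q)=F(u,v,-p,-q)$, satisfies
$D\overline F=-\overline{DF}$.

{\bf Give $v,u,q,p$ the weights $1,2,3,4$.} The weight of a nonzero
polynomial is the largest weight of its monomials, and its leading part is
the sum of its terms of that weight. The leading part of $E$ is $p^2$. The
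operator
\[
D_0=p\,\partial_u+q\,\partial_v-u^2v\,\partial_q
\]
raises weights by exactly $2$, while the remainder
$D-D_0=(cv-uv^2)\,\partial_p+cu\,\partial_q$ does not raise them.

\medskip
\noindent{\sc Step 1.} {\em Let $g$ be a polynomial in three variables such
that $g(t,\xi(t),\xi'(t))$ is independent of $t$ for every real solution of
\begin{equation}\label{osc}
\xi''+t^2\xi=0 .
\end{equation}
Then $g$ is constant.}

\smallskip
Replacing $\xi$ by $\lambda\xi$ and comparing powers of $\lambda$, we may
assume that $g$ is homogeneous, of degree $m$, in its last two arguments.
The case $m=0$ is clear. Let $m\ge1$, and write $g(t,0,\eta)=b(t)\eta^m$
with $b$ a polynomial.

Take a nonzero solution $\xi$. It vanishes somewhere in each interval
$[s,s+\pi]$ with $s\ge1$. Otherwise the two sides of
\[
\int_s^{s+\pi}(t^2-1)\,\xi(t)\sin(t-s)\,dt=-\xi(s)-\xi(s+\pi),
\]
an identity obtained from (\ref{osc}) by integrating by parts, would have
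opposite signs. So $\xi$ has positive zeros $t_1<t_2<\cdots$ tending to
infinity. Since
\[
(\xi'^2+t^2\xi^2)'=2t\,\xi^2 ,
\]
the speeds $|\xi'(t_n)|$ are strictly increasing.

The constant value of $g$ along $\xi$ equals $b(t_n)\,\xi'(t_n)^m$ for
every $n$. If this value were nonzero, $|b(t_n)|$ would be strictly
decreasing. That is impossible, because the modulus of a polynomial is
either constant or tends to infinity. Hence $g$ vanishes along every
solution. Initial conditions being arbitrary, $g=0$.

\medskip
\noindent{\sc Step 2.} {\em A polynomial $F$ with $DF=0$ lies in $\R[E]$.}

\smallskip
Let $F\neq0$, and let $L$ be its leading part. The terms of top weight in
$DF=0$ give $D_0L=0$. For each solution $\xi$ of (\ref{osc}),
\[
(u,v,p,q)=(t,\ \xi(t),\ 1,\ \xi'(t))
\]
is an integral curve of $D_0$. By Step 1, $L|_{p=1}$ is constant. The
monomials of $L$ all have the same weight, so they stay distinct on setting
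$p=1$. Therefore $L=\alpha p^j$ for some $\alpha\ne0$ and $j\geq 0$.

Suppose that $F$ is even, that is, $\overline F=F$. Then $j$ is even, and
$F-\alpha E^{j/2}$ is zero or an even first integral of smaller weight. By
induction, $F\in\R[E]$.

Suppose that $F$ is odd. Then $F^2$ is even, so $F^2=f(E)$ for a polynomial
$f$. Setting $p=q=0$ gives $f((uv-c)^2)=0$ identically. Hence $f=0$, and
there is no nonzero odd integral.

In general, $F$ is the sum of the even and odd first integrals
$\frac12(F\pm\overline F)$.

\medskip
\noindent{\sc Step 3.} {\em A rational function $F$ with $DF=0$ lies in
$\R(E)$.}

\smallskip
Write $F=P/Q$ in lowest terms. From $Q\,DP=P\,DQ$ we get $DQ=\Lambda Q$ for
a polynomial $\Lambda$. Since $D$ raises weights by at most $2$, the
polynomial $\Lambda$ is zero or has weight at most $2$, and so it contains
neither $p$ nor $q$. Thus $\overline\Lambda=\Lambda$ and
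$D\overline Q=-\Lambda\overline Q$. It follows that $Q\overline Q$ is a
polynomial first integral, and so is $P\overline Q=F\,Q\overline Q$. Both
lie in $\R[E]$ by Step 2, and $F$ is their quotient.

\medskip
Finally, two functions of $H$ cannot be functionally independent, so no
orbit $O_{a,c}$ carries the two integrals required for algebraic complete
integrability. \qed

\noindent{\sc remark.} The weights have a mechanical meaning. They single
out a particle moving at constant speed along a narrowing valley of the
potential $\frac12(uv-c)^2$, far out near the $u$-axis. Equation
(\ref{osc}) describes its small oscillations across the valley.

\section{Quantization: The Centralizer of the Hamiltonian}

Theorem \ref{main} identifies the polynomial integrals exactly, so it also
yields the two algebraic statements of \cite[\S3]{MSS}. Nothing in this
section is needed for the proof above.

\begin{lemma}\label{poly}
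A polynomial $F$ on $\n^*$ with $\{F,H\}=0$ belongs to $\R[H,C,w]$.
\end{lemma}

\noindent{\bf Proof.}
By Theorem \ref{main}, $F$ is a polynomial in $H$ on each $O_{a,c}$. Its
restriction to $z=u=v=0$ is therefore even in $x$, and has the form
$\Phi(x^2,y,w)$ with $\Phi$ a polynomial. We claim that
\[
F=\Phi\bigl(2H-C^2/w^2,\ -C/w,\ w\bigr)\qquad\text{for } w\ne0 .
\]
Indeed, on each $O_{a,c}$ both sides are polynomials in $H$. They agree on
the line $z=u=v=0$ of that orbit, where $H$ takes infinitely many values.

Consequently $w^NF=\Psi(H,C,w)$ for some polynomial $\Psi$ and some
$N\ge0$, which we choose minimal. If $N>0$, setting $w=0$ gives
$\Psi(H,uv,0)=0$. As $H$ and $uv$ are algebraically independent, $\Psi$ is
then divisible by its third variable, contrary to minimality. So $N=0$.
\qed

Write $X,Y,Z,U,V,W$ for the same six matrix units, regarded now as elements
of the enveloping algebra ${\cal U}(\n)$. Put
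\[
\HH=\tfrac12(X^2+Y^2+Z^2),\qquad \CC=UV-YW .
\]
The commutation relations show that $W$ and $\CC$ are central.

\begin{theorem}
The centralizer of $\HH$ in ${\cal U}(\n)$ is $\R[\HH,\CC,W]$.
\end{theorem}

\noindent{\bf Proof.}
We use the descent on degree from \cite{MSS}. By the
Poincar\'e--Birkhoff--Witt theorem, the graded algebra associated with
${\cal U}(\n)$ is the algebra of polynomials on $\n^*$, and the commutator
induces the Poisson bracket.

Let $\widetilde F$ have degree $d$ and commute with $\HH$. Its principal
symbol is homogeneous of degree $d$ and Poisson-commutes with $H$. By Lemma
\ref{poly}, this symbol is a linear combination of monomials $H^iC^jw^l$
with $2i+2j+l=d$. Subtract from $\widetilde F$ the same combination of the
elements $\HH^i\CC^jW^l$. The difference commutes with $\HH$, and it is
zero or has smaller degree. By induction, $\widetilde F\in\R[\HH,\CC,W]$.
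The reverse inclusion is clear. \qed

\end{document}
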